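# Two-Unicast Wireless Networks with Arbitrary Channel Gains: When Are the Degrees-of-Freedom 1, 3/2 or 2?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shomorony and Avestimehr proved that a layered two-unicast Gaussian network has $1$, $3/2$ or $2$ sum degrees-of-freedom for almost all channel gains. We remove the restriction to almost all gains. For every layered topology and every choice of real gains, we give necessary and sufficient conditions for one and for two degrees-of-freedom. The first is a rank condition on one hop. The second is that amplify-and-forward over at most two slots diagonalizes the network, after the hops have been replaced by suitable Galois conjugates. All other networks have at least $4/3$ and fewer than $2$ degrees-of-freedom, and they have exactly $3/2$ unless some hop contains an algebraic cross-ratio. This exception is necessary, since integer gains already give infinitely many values. The converse covers arbitrary nonlinear codes and rests on an entropy rigidity lemma for any number of relays.

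## I. Introduction

Few multi-hop networks with more than one flow are understood, even at high SNR. Gou et al. [2] showed that the $2\times2\times2$ network has two degrees-of-freedom for almost all gains. Shomorony and Avestimehr [1] then treated every layered two-unicast topology, and found that the sum degrees-of-freedom are almost surely $1$, $3/2$ or $2$. Later work considered four messages [4], $K\times K\times K$ networks [5] and some non-layered networks [6], again with generic gains.

Less is known about specific gains. Wang, Kamath and Tse [3] found the capacity region of layered two-unicast networks over $\mathbb F_2$ with unit link strengths. Issa, Fong and Avestimehr [7] showed that linear schemes achieve $4/3$ degrees-of-freedom on the $2\times2\times2$ network, and Hong and Caire [8] studied that network over finite fields. For single-hop channels with at least three users, Etkin and Ordentlich [9] proved that rational gains lose degrees-of-freedom; see also [10].

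In this paper, we consider layered two-unicast networks with arbitrary connectivity and *arbitrary real gains*. The gains may be repeated, rational or algebraically dependent, and submatrices may have deficient rank.

**Paper outline and description of main contributions.** Section II states the result and Section III sets up the proof. Section IV characterizes the networks with one degree-of-freedom. Section V treats a class of networks in which only ranks matter. These two sections adapt the omniscient nodes, critical nodes and induced graphs of [3] to real gains. Section VI contains the main new argument. It shows that every remaining obstruction to linear coding is arithmetic, and that nonlinear codes cannot overcome it. The analytic lemmas are proved in the Appendix.

## II. Definitions and Main Results

A network $\mathcal N$ has layers $V_0=\{s_1,s_2\},V_1,\dots,V_L=\{d_1,d_2\}$. Hop $k$ is a real matrix $H_k$ with rows indexed by $V_k$ and columns by $V_{k-1}$. Its nonzero entries are the edges. Node $v\in V_k$ receives $\sum_uH_k(v,u)X_u$ plus independent unit Gaussian noise. Relays are causal, each node has power $P$, and the gains are fixed and known everywhere.

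As in [1], we assume that $s_i$ has a path to $d_i$ and that every node lies on a source-destination path. A node counts as its own ancestor and descendant, and $\bar i=3-i$. With $C_\Sigma(P)$ the sum capacity, let
$$D_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.$$
All our lower bounds also hold for the lower limit.

**Definition 1.** A *signal of level $k$* is a nonzero real row vector $f$ indexed by $V_{k-1}$. It is an *$i$-cut* if every row of $H_k$ agrees with a multiple of $f$ on the descendants of $s_i$. It is *omniscient* if, for some $i$, it is an $\bar i$-cut and all rows of $H_k$ that belong to ancestors of $d_i$ are multiples of $f$.

Let $\Gamma$ be the group of field automorphisms of $\mathbb C$. The numbers fixed by all of $\Gamma$ are the rationals. Two numbers are *conjugate* if they lie in one orbit of $\Gamma$, or equivalently if they are roots of the same rational polynomials.

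**Definition 2.** A *twisted code* with $n$ slots is a code for the noiseless network with complex symbols, in which each $H_k$ is replaced in each slot by $\sigma(H_k)$. The automorphism $\sigma\in\Gamma$ may depend on the hop and the slot. The code is *linear* if each node applies a complex matrix to its symbols. We call $\mathcal N$ *diagonalizable* if some twisted linear code with $n\le2$ has $T_{12}=T_{21}=0$ and $T_{11},T_{22}$ invertible. Here $T_{ij}$ is the $n\times n$ transfer matrix from $s_j$ to $d_i$.

**Definition 3.** A hop is *arithmetic* if it has two rows $f,f'$ such that $\{0,\infty\}\cup\{f_u/f'_u:f_uf'_u\ne0\}$ contains four distinct points whose cross-ratio is algebraic.

**Theorem 1.** *For every layered two-unicast Gaussian network with real gains:*

*A) $D_\Sigma=1$ if and only if there is an omniscient signal.*

*B) $D_\Sigma=2$ if and only if the network is diagonalizable.*

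*C) In all other cases $4/3\le D_\Sigma<2$, and $D_\Sigma=3/2$ unless some hop is arithmetic.*

*If the gains are rational, the condition in (B) can be restricted to one slot. Thus $D_\Sigma=2$ if and only if complex scalar relay gains make the transfer matrix diagonal and invertible.*

Independent continuously distributed gains are almost surely algebraically independent, so no hop is arithmetic. Theorem 1 therefore contains the trichotomy of [1]. It also gives the trichotomy for many degenerate networks, such as all networks with gains in $\{0,1\}$. The following examples show what happens in the arithmetic case.

**Example 1.** Take the three hops $H$, $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$, $H^{-1}$, where $H=\left[\begin{smallmatrix}1&1\\1&a\end{smallmatrix}\right]$ and $a\ne0,1$. Nonzero relay gains turn the middle hop into any upper triangular $K$ with three nonzero entries. If the last hop is twisted by $\sigma$, we need $\sigma(H)T=KH$ with $T$ diagonal. This forces $T\propto\operatorname{diag}(1,a/\sigma(a))$, and then $K_{12}\neq0$ exactly when $\sigma(a)\ne a$. So $D_\Sigma=2$ if and only if $a$ is irrational.

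**Example 2.** Take the two hops $\left[\begin{smallmatrix}1&1\\1&a\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&1\\1&b\end{smallmatrix}\right]$, with integers $a=2M\ge4$ and $b=a+1$. No scalar gains diagonalize this network, so $D_\Sigma<2$.

Let the messages be polynomials $x(t),y(t)$ of degree less than $r$ with coefficients in $\{0,\dots,M-1\}$. The sources send $x(a)$ and $y(a)$. The relays read $x+y$ and $x+ty$ in base $a$, and send $-b(x(b)+y(b))$ and $x(b)+by(b)$. The destinations receive $(1-b)x(b)$ and $(b^2-b)y(b)$. As $r\to\infty$, Lemma 2 below gives $D_\Sigma\ge2\log M/\log(2M)$. Hence $D_\Sigma$ takes infinitely many values.

## III. Proof overview

Under amplify-and-forward, everything that $d_i$ hears is a multiple of one signal $c_i$. We cancel the interference in the earlier of $c_1,c_2$ and ask whether the other destination can still be served. If all interfering nodes carry the same combination of the sources, the answer depends only on ranks. Otherwise, failure forces certain ratios of gains to coincide, and failure for every twist forces them to be rational. A rigidity lemma then excludes nonlinear codes.

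### A. Directions and origins

Give each node an indeterminate scalar gain $g_v$, and let the sources hold symbols $\xi_1,\xi_2$. A signal $f$ carries $a_1(f)\xi_1+a_2(f)\xi_2$, where
$$a(f)=\sum_uf_ug_ua_u,\qquad a_{s_i}=e_i,\qquad a_v=a(\text{row of }v),$$
and $e_1,e_2$ are the unit vectors. Distinct paths give distinct monomials, so $a_{v,i}\ne0$ exactly for the descendants of $s_i$. For each layer $V_k$,
$$T_{ij}=\sum_wb_{i,w}\,g_w\,a_{w,j},\tag{1}$$
where $w$ ranges over the ancestors of $d_i$ in $V_k$, and $b_{i,w}\ne0$ involves only later gains.

The *direction* of a node or signal is the projective class of its vector $a$, and its *slope* is $a_1/a_2$. It is *$i$-pure* if the direction is $e_i$, and *mixed* if the direction is neither $e_1$ nor $e_2$. A signal of level $k$ is *fresh* if its support contains nodes of two directions. Equivalently, $a_1(f)$ and $a_2(f)$ are independent linear forms in the gains of $V_{k-1}$.

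Forms in the gains of one layer have coefficients in the field generated by the other gains. To *impose* $\varphi=0$ means to solve this linear equation for one gain and leave the others indeterminate. Another form in that layer then vanishes exactly when it is a multiple of $\varphi$. A node or signal *survives* if its vector stays nonzero. By the Nullstellensatz, a solution in any extension field of $\mathbb C$ yields one with complex gains.

**Lemma 1.** *(i) Suppose nonzero vectors $a_u$ span dimension two, and $H$ has rank at least two and no zero column. For new indeterminates $g_u$, the vectors $\sum_uH(v,u)g_ua_u$ span dimension two.*

*(ii) Every mixed direction $q$ that occurs is the direction of a fresh signal $S_q$, unique up to scaling. Every signal of direction $q$ is a multiple of $S_q$, or has a higher level and is supported on nodes of direction $q$.*

*Proof.* For (i), by Cauchy–Binet we need two indices whose vectors are independent and whose columns are independent. They exist because two partitions of a set, each with at least two classes, separate a common pair.

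For (ii), a signal that is not fresh has the direction of every node in its support. Going backwards, we reach a fresh signal. The direction of a fresh signal of level $k$ depends on the gains of $V_{k-1}$ and on no later gains. This determines the level, and (i) gives uniqueness at that level. ∎

We call $S_q$ the *origin* of $q$. Which nodes share a direction depends only on supports and on proportionality of rows. So twisting a hop preserves this structure, and it also preserves the conditions of Definition 1.

### B. Two reductions

The first reduction is used for achievability. It is an algebraic form of the monomial substitution in [2], [5], and needs no Diophantine assumption.

**Lemma 2.** *Suppose an error-free twisted code with $n$ slots has message sets of sizes $Q_1,Q_2$, and each node receives at most $Q\ge2$ different values in each slot. Then $D_\Sigma\ge\log(Q_1Q_2)/(n\log Q)$. Moreover, a twisted linear code that delivers $m$ symbols in $n$ slots gives $D_\Sigma\ge m/n$.*

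In particular, diagonalizable networks have $D_\Sigma=2$. The second reduction is used for the converses.

**Lemma 3.** *A sequence of reliable codes with $P\to\infty$ and degrees-of-freedom $(D_1,D_2)$ gives a real vector space of variables, containing the transmissions $X_v$, and an entropy function $h$ on finite tuples of variables. This function obeys the Shannon inequalities, depends only on the span, and is at most $1$ on a single variable.*

*Identify a signal $f$ with $\sum_uf_uX_u$, and write $W_i=X_{s_i}$ and $\langle C\rangle=\{X:h(X|C)=0\}$. Then $h(W_i)=D_i$ and $h(W_1,W_2)=D_1+D_2$. Also $X_v\in\langle\text{row of }v\rangle$ for each relay, and $W_i\in\langle\text{row of }d_i\rangle$.*

Put $S_{e_i}=W_i$. We will use three immediate consequences.

- Every signal of direction $q$ lies in $\langle S_q\rangle$.
- If $f$ is an $i$-cut, then $W_i\in\langle f,W_{\bar i}\rangle$.
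- If $X\in\langle X'\rangle$ for single variables and $h(X)=1$, then $\langle X\rangle=\langle X'\rangle$.

## IV. Networks with one degree-of-freedom

If $f$ is omniscient, then $W_i\in\langle f\rangle$ and $W_{\bar i}\in\langle f,W_i\rangle$. Hence $D_1+D_2\le h(f)\le1$. A single path achieves this bound.

From now on, assume that $\mathcal N$ has no omniscient signal. If $d_i$ is mixed, let $c_i$ be the origin of its direction and $k_i$ its level. Otherwise put $k_i=0$. For $k<k_i$, the ancestors of $d_i$ in $V_k$ have at least two directions, so their rows have rank at least two when $k\geq1$.

**Lemma 4.** *There are gains $g^{(i)}$ with $T_{i\bar i}=0$ and $T_{11}T_{22}\ne0$. If $k_i\ge1$, they are obtained by imposing $a_{\bar i}(c_i)=0$.*

*Proof.* If $k_i=0$, indeterminate gains work. Otherwise $T_{ii}$ stays nonzero because $c_i$ is fresh. If $T_{\bar i\bar i}$ vanished, then by (1) the rows of all ancestors of $d_{\bar i}$ in $V_{k_i}$ would be multiples of $c_i$ on the descendants of $s_{\bar i}$. All other rows are multiples of $c_i$, so $c_i$ would be omniscient. ∎

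If $k_i=0$, then $g^{(\bar i)}$ diagonalizes the network. We may therefore assume $1\le k_1\le k_2$.

The three-slot code of [7] now applies. Send $(x_1,y_1)$ with gains $g^{(1)}$, then $(x_2,y_2)$ with $g^{(2)}$, then $(x_1,y_2)$ with generic gains. Destination $d_1$ decodes $x_1,y_2,x_2$ in this order, and $d_2$ decodes $y_2,x_1,y_1$. So $D_\Sigma\ge4/3$, which proves (A) and the lower bound in (C).

For the rest of the proof put $k=k_1$ and $c=c_1$. Let $U$ be the set of nodes in $V_{k-1}$ that are not 1-pure, and let $J=U\cap\operatorname{supp}c$ be the set of interferers. There are two cases.

1. All nodes of $J$ have one direction, possibly after exchanging the users when $k_1=k_2$.
2. $J$ has at least two directions, and if $k_1=k_2$ the same holds after exchanging the users.

## V. Networks with 3/2 or two degrees-of-freedom

**Proposition 1.** *In Case 1, either $\mathcal N$ is diagonalizable or $D_\Sigma=3/2$.*

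Let $q$ be the direction of $J$. Write $c=A+Z$, where $Z$ is the part supported on $J$ and $A\ne0$ is 1-pure.

### A. Achievability

Suppose $k_1<k_2$. Under $g^{(1)}$, some $v\in\operatorname{supp}c_2$ hears $s_2$, so $v$ is not an ancestor of $d_1$.

- If $v$ is 2-pure, send $(x_1,y)$ with $g^{(1)}$ and then $(x_2,0)$ with $g^{(2)}$. Node $v$ learns $y$ in slot 1 and sends it in slot 2.
- Otherwise, send $(x,y_1)$ with $g^{(2)}$ and then $(x,y_2)$ with $g^{(1)}$. The first reception of $v$ contains $x$. In slot 2, node $v$ adds the multiple of it that cancels $x$ at $d_2$.

Suppose $k_1=k_2$. A gain in $\operatorname{supp}A$ occurs in $T_{11}$ but not in $T_{12}$ or $T_{22}$, and the last two are independent by Lemma 4. So, as the gains of $V_{k-1}$ vary, $T$ ranges over a space of dimension at least three. This space contains a nonzero diagonal matrix $N$. Say $N_{11}\ne0$; the other case is symmetric. Send $(x,y_1)$ with $g^{(2)}$ and $(0,y_2)$ with $g^{(1)}$. In slot 2, the nodes of $V_{k-1}$ also forward their first receptions with the gains that give $N$.

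Each of these codes delivers three symbols in two slots, so $D_\Sigma\ge3/2$.

### B. Converse

Assume that $\mathcal N$ is not diagonalizable. Fix $u_0\in J$. Form $\mathcal N'$ by replacing each row $f$ of $H_k$ with $f-(f_{u_0}/Z_{u_0})Z$ and deleting nodes on no source-destination path. In $\mathcal N'$, destination $d_1$ is 1-pure. Source $s_2$ still reaches $d_2$, because $c$ is not a 2-cut.

*The network $\mathcal N'$ has an omniscient signal.* Otherwise its gains $g^{(2)}$ diagonalize it. Use them in $\mathcal N$, with generic gains at deleted nodes before $V_{k-1}$ and zero gains at the other deleted nodes, and then choose $g_{u_0}$ so that $a(Z)=0$. This reproduces $\mathcal N'$.

To see that $g_{u_0}$ exists, note first that $g_{u_0}=0$ works if all of $J$ was deleted. Otherwise a node of $J$ is an ancestor of $d_2$ in $\mathcal N'$. Then either all gains before $V_{k-1}$ are generic, or $q$ is the direction of $d_2$ in $\mathcal N'$ and the only constraint is $a_1(S_q)=0$. In both situations the nodes of $J$ have nonzero proportional vectors, as required.

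Let $y$ be this omniscient signal. It has $i=2$ in Definition 1, since $s_2$ does not reach $d_1$ in $\mathcal N'$. Given $Z$, the receptions in $\mathcal N$ and $\mathcal N'$ determine each other. So $W_1,W_2\in\langle y,Z\rangle$, and
$$D_1+D_2\le1+h(Z).\tag{2}$$
Since $W_1\in\langle c\rangle$, we have $h(Z|W_1)=h(c|W_1)\le1-D_1$. If $q=e_2$ or $S_q$ is a 2-cut, then
$$h(Z)-h(Z|W_1)\le h(S_q)-h(S_q|W_1)\le1-D_2.$$
Together with (2), these give $D_1+D_2\le3/2$.

It remains to exclude that $q$ is mixed and $S_q$ is not a 2-cut. In that case impose $a_2(S_q)=0$. All nodes of direction $e_1$ or $q$ then receive nonzero multiples of $\xi_1$, so $T_{12}=0$. Some node at the level of $S_q$ still hears $s_2$, so $T_{22}\ne0$.

Let $U_0$ be the set of nodes in $V_{k-1}$ of direction $e_1$ or $q$. Their gains affect only $T_{11}$ and $T_{21}$. If they entered through independent forms, we could solve $T_{11}=1$, $T_{21}=0$. Hence, by (1), every row of $H_k$ is a multiple of $c$ on $U_0$. So $\mathcal N'$ is obtained by erasing the columns of $J$, each of which is proportional to the columns of $\operatorname{supp}A$. All these columns belong to descendants of $s_1$. There are three possibilities.

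- If $y$ has level above $k$, it is omniscient in $\mathcal N$.
- If $y$ has level $k$, it is a multiple of a modified row, and the original row is omniscient in $\mathcal N$.
- If $y$ has level below $k$, the ancestors of $d_2$ in layer $k-1$ of $\mathcal N'$ share a direction other than $e_1$. Then $\operatorname{supp}A$ contains no ancestor of $d_2$, and neither does $J$ in $\mathcal N$. This gives $k_2<k$.

Each is a contradiction, and Proposition 1 follows. ∎

## VI. Networks with two degrees-of-freedom or an arithmetic obstruction

**Proposition 2.** *In Case 2, if $\mathcal N$ is not diagonalizable, then $D_\Sigma<2$ and some hop is arithmetic.*

We assume the hypotheses throughout this section. The converse uses the following lemma, proved in Appendix C.

**Lemma 5 (rigidity).** *Let $A,B$ be variables with $h(A,B)=2$. For finitely many rationals $x$, let $F_x\in\langle B+xA\rangle$, and put $F=\sum_xF_x$. Suppose that $\sum_x(x-\theta)F_x\in\langle A\rangle$ for a real $\theta$.*

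*(i) If $\theta$ is rational, then $F\in\langle B+\theta A\rangle$.*

*(ii) If $F\in\langle B+\eta A\rangle$ for a real $\eta$ not conjugate to $\theta$, then $h(F)=0$.*

### A. The structure of hop $k$

Let $z_u$ be the slope of $u\in U$.

**Claim 1.** *After scaling $c$, and possibly exchanging the users if $k_1=k_2$, there are rationals $x_u$, a real $\theta$, a signal $F$ of level $k$ and a nonconstant affine function $z(\cdot)$ over the field of gains such that*
$$z_u=z(x_u),\qquad c_u=(x_u-\theta)F_u\qquad(u\in U).$$
*Some row of an ancestor of $d_2$ is a nonzero multiple of $F$ on $J$. Moreover, the network has one of three types.*

*(a) $k_1=k_2$, $F=c_2$ has support $U$, and $z(\sigma\theta)\ne0$ for all $\sigma\in\Gamma$.*

*(b) $\theta=0$, $z(0)\ne0$, and $F$ has support $J\ne U$. Each row of $H_k$ that belongs to an ancestor of $d_2$ is a multiple of $F$ plus a vector supported on $U\setminus J$.*

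*(c) $\theta=0=z(0)$, $F$ has support $J$, and $W_1\in\langle F,W_2\rangle$ whenever $D_2=1$.*

*Proof when $k_1<k_2$.* Twist all hops from $k$ on by $\sigma$, impose $a_2(\sigma c)=0$, and write $a'$ for the resulting vectors. Every nonzero row vector $f$ on $V_{k-1}$ survives, even if its entries depend on earlier gains. Otherwise $f_ua_u=\sigma(c_u)a_{u,2}(\mu_1,\mu_2)$ for all $u$, with $(\mu_1,\mu_2)\neq0$, and $J$ would have one direction.

Let $R$ and $Q$ be the ancestors of $d_1$ and $d_2$ in $V_k$. We show that, for some $z^*$, every row $f$ outside $R$ satisfies
$$\sigma(f_u)(a_{u,1}-z^*a_{u,2})=\mu_f\,\sigma(c_u)a_{u,2}\quad\text{for all }u,\tag{3}$$
with at least one $\mu_f\ne0$.

First suppose that $(a'_w)_{w\in Q}$ has rank one. As the gains of $V_{k-1}$ vary, these matrices form a linear space of matrices of rank at most one. Such a space has a common column space or a common row space. The rows in $Q$ have rank at least two, so a common column space would give a nonzero combination of them that does not survive.

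Thus the $a'_w$ share a direction independent of those gains. It is not $e_1$, by Lemma 4, and it is not $e_2$, since $\mathcal N$ is not diagonalizable. Its slope $z^*\ne0$ satisfies (3), and $Q=V_k\setminus R$. Some $\mu_f$ is nonzero because the ancestors of $d_2$ in $V_{k-1}$ have at least two directions.

Next suppose the rank is two. By Lemma 1(i), it stays two up to $\operatorname{supp}c_2$. So $T_{21}$ and $T_{22}$ are independent forms in the gains of $V_{k_2-1}$. Imposing $T_{21}=0$ must fail, so $T_{11}\propto T_{21}$.

By (1), the rows of the ancestors of $d_1$ in $V_{k_2}$ are then multiples of $r$, the restriction of $c_2$ to the ancestors of $d_1$. All other nodes of $V_{k_2-1}$ have $a'_{v,1}=0$. These nodes have no ancestor in $R$, and every node of $V_k\setminus R$ is an ancestor of one of them. This gives (3) with $z^*=0$. If all $\mu_f$ vanished, these nodes would be 2-pure and $c_2$ would be omniscient.

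In both situations, (3) shows that the rows outside $R$ vanish on 1-pure nodes, that the nodes of $U\setminus J$ have slope $z^*$, and that $z_u\ne z^*$ on $J$. On $J$, these rows are multiples of one vector $F$, with $\sigma(c_u/F_u)\propto z_u-z^*$. In the rank-one situation $U\ne J$, since the rows in $Q$ have rank at least two.

Hence $z^*$ is the slope of $U\setminus J$, or zero if that set is empty. So neither $z^*$ nor $F$ depends on $\sigma$. The ratios of the numbers $c_u/F_u$ are therefore fixed by $\Gamma$, and are rational. After scaling, put $x_u=c_u/F_u$ on $J$ and $x_u=0$ on $U\setminus J$.

Rank one gives type (b). In rank two, $c_2-r\in\langle F,W_2\rangle$ and $W_1\in\langle r\rangle$. If $D_2=1$, then also $c_2\in\langle W_2\rangle$. This gives type (c).

*Proof when $k_1=k_2$.* Twist as before, and regard the $T_{ij}$ as forms in the gains of $V_{k-1}$. By Lemma 4, no diagonal entry is proportional to an off-diagonal one. Also $T_{12}\not\propto T_{21}$, or $g^{(1)}$ would diagonalize the network. Let
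$$G_i=\{\sigma:T_{ii}\in\operatorname{span}(T_{12},T_{21})\}.$$
Since $\mathcal N$ is not diagonalizable, $G_1\cup G_2=\Gamma$. Membership in $G_2$ means that, for some $\alpha\beta\ne0$,
$$\sigma(c_{2,u})(a_{u,2}-\beta a_{u,1})=\alpha\,\sigma(c_{1,u})a_{u,2}\quad\text{for all }u.\tag{4}$$
Equivalently, a projective transformation fixes $e_1$ and sends each $a_u$ to $\sigma(c_{1,u}:c_{2,u})$. So, if $G_2$ contains the identity, it is the subgroup that fixes all cross-ratios of $e_1$ and the points $(c_{1,u}:c_{2,u})$. The same holds for $G_1$, with $e_2$ in place of $e_1$.

Suppose neither $G_i$ equals $\Gamma$, and say $\mathrm{id}\in G_2$. A group is not the union of two proper subgroups, so $\mathrm{id}\notin G_1$. Take $\tau\notin G_2$, so that $\tau^{\pm1}\in G_1\setminus G_2$. We can obtain $T=\operatorname{diag}(1,0)$ without a twist, and $T=\operatorname{diag}(0,1)$ with either twist $\tau^{\pm1}$.

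Fix generic complex gains outside $V_{k-1}$. Use two slots, and apply $\tau$ to all hops and all these gains in the second. At $V_{k-1}$, forwarding within a slot has trivial relative twist, and forwarding between slots has relative twist $\tau^{\pm1}$. Use the former for user 1 and the latter for user 2. This diagonalizes $\mathcal N$, a contradiction.

So we may assume $G_2=\Gamma$. By (4), $\operatorname{supp}c_2=U$ and $\sigma(c_u/c_{2,u})=(1-\beta z_u)/\alpha$. Ratios of differences of the numbers $c_u/c_{2,u}$ are thus rational. After scaling, $c_u/c_{2,u}=x_u-\theta$, and $z(\sigma\theta)=1/\beta\ne0$. This is type (a). ∎

**Claim 2.** *In types (a) and (b), there are no $\sigma$, $\kappa$ and gains before $V_{k-1}$ with both of the following properties:*

- *each $a_u$, $u\in U$, is a multiple of $(\kappa(x_u-\sigma\theta),1)$, and two nodes of $J$ with different $x_u$ survive;*
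- *either $\kappa\ne0$, or a 1-pure node of $V_{k-1}$ survives.*

*Proof.* Suppose there are, and twist from hop $k$ on by $\sigma$. Put $y_u=x_u-\sigma\theta$ and $w_u=\sigma(F_u)a_{u,2}g_u$. Then
$$a_2(\sigma c)=\sum y_uw_u,\qquad a(\sigma F)=\Big(\kappa\sum y_uw_u,\ \sum w_u\Big).$$
Also $a_1(\sigma c)$ is $\kappa\sum y_u^2w_u$ plus the contribution of the 1-pure nodes, all of which lie in $\operatorname{supp}c$. We have $y_u\ne0$ exactly on $J$. Imposing $\sum y_uw_u=0$ therefore diagonalizes $\mathcal N$. ∎

### B. The earlier hops

**Claim 3.** *Let $z(\cdot)$ be a nonconstant affine function. Suppose that, for each $x$ in a finite set of at least three reals, $z(x)$ is zero or the slope of a signal. Let $l$ be the largest level of the origins of these slopes. Then there are signals $A,B$ of level $l$, with $A$ 1-pure, such that $B+xA$ has slope $z(x)$ for every $x$.*

*Proof.* As a function of the gains of $V_{l-1}$, each given $z(x)$ is constant or is $a_1(f)/a_2(f)$ for a fresh $f$. Two constant values would make all of them constant. So there are fresh $f,f'$ belonging to some $x\ne x'$.

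If $a_2(f)\not\propto a_2(f')$, a third value of $z$ would have poles on two different hyperplanes, which is impossible. So, after scaling, $f-f'$ is 1-pure. Take $A=(f-f')/(x-x')$ and $B=f-xA$. ∎

We call $(A,B)$ a *pencil*. The signal $B+xA$ is fresh unless it vanishes on $\operatorname{supp}A$, which happens for at most one $x$.

Now let $l$ be the largest level of the origins of the slopes $z_u$. In layers $l,\dots,k-1$, every node is 1-pure or has one of these slopes, and edges join nodes of equal direction.

Suppose, for a contradiction, that $D_1=D_2=1$. Let $F_x$ be the part of $F$ on the nodes with $x_u=x$. Since $\langle c\rangle=\langle W_1\rangle$,
$$\sum_x(x-\theta)F_x\in\langle W_1\rangle.\tag{5}$$

### C. Converse when there is a pencil

Assume that $z(\cdot)$ has a pencil of level $l$. By Claim 3, this holds in types (b) and (c), and in type (a) when the $x_u$ take at least three values. If $B+xA$ is fresh, all rows of $H_l$ with slope $z(x)$ are multiples of it, and $F_x\in\langle B+xA\rangle$.

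In types (a) and (b), the form $\varphi_\sigma=a_1(B+\sigma(\theta)A)$ is nonzero. We claim that it is proportional to $a_1(A)$ or to $a_2(B)$. If not, impose $\varphi_\sigma=0$. The fresh rows survive. So does a non-fresh row of slope $z(x^*)$: otherwise $\varphi_\sigma$ would involve no 1-pure node, giving $\sigma\theta=x^*$ and $\varphi_\sigma\propto a_2(B)$. This contradicts Claim 2 with $\kappa=a_1(A)/a_2(B)$. Two subcases remain.

*1) The type is (a) or (b), and $\varphi_\sigma\propto a_1(A)$ for some $\sigma$.*

Then $B+\eta A$ is 2-pure for some real $\eta$. Since $z(\eta)=0$, the number $\eta$ is not conjugate to $\theta$.

The signal $A$ is a 1-cut. Otherwise some 1-pure row of $H_l$ survives $a_1(A)=0$, contradicting Claim 2 with $\kappa=0$. Hence $\langle A\rangle=\langle W_1\rangle$.

All $F_x$ with $x\ne\eta$ lie in $\langle A,B\rangle$. By (5), so does $F_\eta$, if it is present. In both types $W_2\in\langle F,B\rangle$, so $h(A,B)=2$. It follows that $\langle B+\eta A\rangle=\langle W_2\rangle$, which contains $F_\eta$.

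Lemma 5 now applies. In type (a), $\langle F\rangle=\langle W_2\rangle$ contradicts part (ii). In type (b), part (i) gives $W_2\in\langle B\rangle$. Then $B+\eta A\in\langle B\rangle$ with $\eta\neq0$, contradicting $h(A,B)=2$.

*2) The type is (c), or $\varphi_\sigma\propto a_2(B)$ for every $\sigma$.*

In the latter case $B+\sigma(\theta)A$ vanishes on $\operatorname{supp}A$ for every $\sigma$, so $\theta$ is rational. Shift the parameter $x$ so that $\theta=0$. In type (a), replace $F$ by its restriction to $J$. Now $B$ is not fresh. If $q$ is its direction, all nodes of $V_{l-1}$ have direction $e_1$ or $q$. We claim that
$$W_1,W_2\in\langle F,S_q\rangle.\tag{6}$$

In type (c), this is part of Claim 1. In the other types $q$ is mixed and $W_2\in\langle F,S_q\rangle$, so it suffices to show that $S_q$ is a 1-cut. If it is not, impose $a_1(S_q)=0$. Some 1-pure node at the level of $S_q$ survives. It has a 1-pure descendant in $\operatorname{supp}A$ or in $V_{k-1}$. This contradicts Claim 2 with $\kappa=a_1(A)/a_2(B)$.

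Next, $B$ is a 2-cut. If it is not, impose $a_2(B)=0$, which makes $a(B)=0$. Some row of direction $q$ survives, while all nodes of $J$ receive nonzero multiples of $\xi_1$. So $T_{12}=0$ and $T_{22}\ne0$, whatever the gains of $J$. By Claim 1 and (1), these gains enter $T_{11}$ and $T_{21}$ through independent forms, and we could diagonalize $\mathcal N$.

Thus $\langle B\rangle=\langle S_q\rangle$. Since $F\in\langle A,B\rangle$, (6) gives $h(A,B)=2$, and so $\langle A\rangle=\langle W_1\rangle$. By (5) and Lemma 5(i), $F\in\langle B\rangle$. Then (6) gives $2\le h(B)$, a contradiction.

### D. Converse when there are only two directions

The remaining networks have type (a) with two values of $x_u$, which we normalize to $0$ and $1$. Case 2 gives $J=U$, $\theta\ne0,1$ and $z(0)z(1)\ne0$. Choose rows $f_0,f_1$ of $H_l$ with these slopes. We may assume that $f_0$ is fresh.

*1) The row $f_1$ is fresh.* The numerator of $z(\theta)$ is the nonzero quadratic form
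$$\Phi=(1-\theta)a_1(f_0)a_2(f_1)+\theta a_1(f_1)a_2(f_0).$$
By Claim 2, every zero of $\Phi$ over the algebraic closure is a zero of one of these four linear forms. So $\Phi$ is, up to a scalar, a product of two of them. By freshness, either $a_2(f_0)\propto a_2(f_1)$, or $a_1(f_0)\propto a_1(f_1)$ and $\Phi\propto a_1(f_0)^2$.

The first alternative gives a pencil, as in Claim 3, and Section VI-C applies. In the second, $a_1(f_0)$ is a combination of $a_2(f_0)$ and $a_2(f_1)$, so it involves no 1-pure node. If $V_{k-1}$ had a 1-pure node, imposing $a_1(f_0)=0$ would contradict Claim 2 with $\kappa=0$.

So $V_{k-1}=U$. The four forms $T_{ij}$ then span dimension two for every twist, and $G_1=G_2=\Gamma$. We may exchange the users, which gives the first alternative.

*2) The row $f_1$ is not fresh.* Put $\lambda=\theta/(\theta-1)$ and impose
$$a_1(f_0)-\sigma(\lambda)z(1)a_2(f_0)=0.$$
This makes $z(\sigma\theta)=0$, and $f_0$ survives. By Claim 2, no row of slope $z(1)$ survives. Comparing coefficients shows that all those rows are multiples of $f_1$ and that, after scaling, $f_0=f_1+f'$. Here $f'\ne0$ is the part of $f_0$ outside $\operatorname{supp}f_1$, and all nodes in its support have slope $\sigma(\lambda)z(1)$. This holds for every $\sigma$, so $\lambda$ and $\theta$ are rational.

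Apply Claim 3 to $x\mapsto xz(1)$ at $0,1,\lambda$. We obtain a pencil $(A,B)$ of level below $l$, with $B$ 2-pure. Every row at that level is 1-pure or a multiple of $B+A$ or $B+\lambda A$. So $B$ is a 2-cut. Also $A$ is a 1-cut, again by Claim 2 with $\kappa=0$. Hence $\langle A\rangle=\langle W_1\rangle$ and $\langle B\rangle=\langle W_2\rangle=\langle F\rangle$.

By (5), $E=-\theta F_0+(1-\theta)F_1$ lies in $\langle A\rangle$. We have
$$F_1=E+\theta F,\qquad F_0=(1-\theta)F-E,$$
so $h(F_0)=h(F_1)=1$. Moreover $F_1\in\langle f_1\rangle\subseteq\langle B+A\rangle$.

Apply Lemma 5(i) with $(B+A,B,-\theta)$ in place of $(A,B,\theta)$. Use the term $(1-\theta)F$ at $x=0$ and the term $-E$ at $x=-1$. Their weighted sum is $(1-\theta)F_1$, so the lemma gives $F_0\in\langle B+\lambda A\rangle$.

Since $\langle f_0\rangle=\langle F_0\rangle$, the signal $f_1=f_0-f'$ lies in $\langle B+\lambda A\rangle$. It also lies in $\langle B+A\rangle$. Thus $h(f_1)=0$, contradicting $h(F_1)=1$.

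We have shown that $D_\Sigma<2$.

### E. Completion of the proof

The numbers $x_u-\theta$, $u\in J$, are the ratios of two rows of $H_k$, up to a common factor. If $\theta$ is algebraic, two of them together with $0$ and $\infty$ show that hop $k$ is arithmetic. If they take three values, use these with $\infty$.

Otherwise $\theta$ is transcendental and there are two values $x,x'$. After any exchange of users made above, we are in type (a) and in subcase 1 of Section VI-C. There $\eta$ is algebraic, since it is not conjugate to $\theta$, and $\eta\ne x,x'$. The entries of $B+xA$ and $B+x'A$ have ratios $1$ and $(x-\eta)/(x'-\eta)$. So hop $l$ is arithmetic. This proves Proposition 2.

Lemma 2 and Propositions 1 and 2 give (B) and (C). Two slots were used for diagonalization only when $G_1,G_2$ were nonempty proper subsets of $\Gamma$. This cannot happen for rational gains, which proves the last assertion of Theorem 1. ∎

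## VII. Conclusion

We determined, for all real gains, which layered two-unicast networks have one degree-of-freedom and which have two. The value $3/2$ accounts for all remaining networks without an arithmetic hop. For the remaining networks with an arithmetic hop, we have not determined the exact value in general. Example 2 shows that no finite list of values can do so. We also do not know whether any network has $4/3\le D_\Sigma<3/2$.

## Appendix

### A. Proof of Lemma 2

Run $r$ independent copies of the code with uniform messages. Draw $\gamma_1,\dots,\gamma_r$ independently and uniformly from the unit disc. In a slot twisted by $\sigma$, a node with symbols $w_1,\dots,w_r$ sends
$$r^2Q^r\operatorname{Re}\sum_j\gamma_j\sigma^{-1}(w_j).$$
The true gains are real, so each receiver obtains the same expression in its own $r$ symbols, plus noise.

A receiver has at most $Q^r$ candidate tuples, over a fixed finite alphabet. The expressions for two distinct tuples are within distance $r$ with probability $O(1/(rQ^r))$. Hence nearest-neighbor decoding succeeds at all nodes with probability tending to one, for some fixed choice of the $\gamma_j$. Pipelining and outer random codes give rates $(1-o(1))r\log Q_i/n$ at power $O(r^6Q^{2r})$. This proves the first assertion.

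For a linear code, we use monomial alphabets as in [11]. Consider the finitely many coefficients of the linear forms received by the nodes. Let $\Lambda_j$ be the additive group generated by products of at most $j$ of them. Its rank $r_j$ is polynomially bounded, so $\sup_jr_j/r_{j+1}=1$. Take source symbols from a box of side $M$ in $\Lambda_j$. The receptions lie in a box of side $O(M)$ in $\Lambda_{j+1}$. Letting $M\to\infty$ gives $D_\Sigma\ge mr_j/(nr_{j+1})$ for every $j$. ∎

### B. Proof of Lemma 3

We use the dithered representation of Gaussian noise (see [16]). Let $\rho$ be the norm of a standard Gaussian vector in $\mathbb R^3$, and let $\delta$ be uniform on $[0,2\rho)$. Given a noiseless input $y$, output the point of $\delta+2\rho\mathbb Z$ in $(y-\rho,y+\rho]$. The error is uniform on $(-\rho,\rho]$ given $\rho$, and hence standard normal.

Given $\rho$, $\delta$ and $\lfloor y\rfloor$, the output takes at most $2+1/\rho$ values, and $\mathbb E\log(2+1/\rho)<\infty$. Let $n$ be the block length. By Markov's inequality, we can fix all pairs $(\rho,\delta)$ and all private randomness so that:

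- the error probability tends to zero;
- each transmission has expected energy $O(nP)$;
- each received block has entropy $O(n)$ given the integer part of its noiseless input.

A *variable* is a sequence, indexed by the codes, of finitely-valued random vectors in $\mathbb R^n$ with expected energy $O(nP)$. Two variables are identified if their difference has expected energy $O(n)$. Along a fixed nonprincipal ultrafilter, define
$$h(X_1,\dots,X_r)=\lim\frac{H(\lfloor X_1\rfloor,\dots,\lfloor X_r\rfloor)}{\frac n2\log P}.$$

An integer vector of expected energy $nS$ has entropy at most $\frac n2\log(2\pi e(S+\frac1{12}))$. So $h$ is well defined, depends only on the span, and is at most $1$ on one variable. The last item above and Fano's inequality give the stated dependences at relays and destinations.

Each $W_i$ is a function of message $i$, so $h(W_i)\le D_i$. Both destination rows lie in $\langle W_1,W_2\rangle$, so Fano's inequality gives $h(W_1,W_2)\ge D_1+D_2$. Equality follows throughout. ∎

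### C. Proof of Lemma 5

We show that each $F_x$ behaves like a polynomial, lower the degrees by differences and dilations, and solve the linear case directly. Conditional copies come from [14], and their use here is modeled on the entropic Balog–Szemerédi–Gowers argument [12]. The initial degree bound is the usual differencing argument for functional equations; see [13].

A *base* is a finite tuple of variables and of other sequences of finitely-valued random objects. Conditional entropies and mutual informations are normalized as in Appendix B. We write $E\supseteq C$ if $h(C|E)=0$. A tuple of $r$ variables is *generic over $C$* if its entropy given $C$ is $r$. If $t$ is generic over $E\supseteq C$, then $I(t;E|C)=0$, and so
$$\langle C,t\rangle\cap\langle E\rangle=\langle C\rangle.\tag{7}$$

We may adjoin new independent generic variables. We may also take a *copy over $C$* of any tuple, by resampling it given the quantized base $C$, independently of everything else.

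We use the conditional strong functional representation lemma [15]. For finitely-valued $X,Z,E$, it provides a finitely-valued $\Omega$, independent of $(X,E)$, such that $H(Z|E,\Omega)\le I+\log(I+1)+4$. Here $I$ is the unnormalized $I(X;Z|E)$, in bits.

Let $t$ be generic over $C$, and let $u\in\langle C,t\rangle$. Say that $u$ has *degree $<m$ in $t$ over $C$* if we can adjoin a base $E\supseteq C$ and a tuple $t_1,\dots,t_m$ generic over $E$ such that
$$t-\sum_jt_j\in\langle E\rangle,\qquad u\in\sum_{j=1}^m\langle E,(t_i)_{i\ne j}\rangle.\tag{8}$$
We call these data, with the summands of $u$, a *witness*. By (7), degree $<1$ means $u\in\langle C\rangle$.

**Step 1: any decomposition can be used.** *Suppose $u$ has degree $<m$. Let $t_1,\dots,t_m$ be any tuple generic over some $E\supseteq C$ with $t-\sum t_j\in\langle E\rangle$. Then (8) holds after adding to $E$ an object $\Omega$ independent of $(E,t_1,\dots,t_m)$.*

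Copy a witness $(\tilde E,\tilde t_1,\dots,\tilde t_m)$ over $(C,t,u)$. Since $I(t,u;\tilde E|C)=0$, the $t_j$ are generic over $(E,\tilde E)$. Given all of these, $\tilde t_1,\dots,\tilde t_{m-1}$ still have entropy $m-1$. So $Z=(\tilde E,(\tilde t_j-t_j)_{j<m})$ satisfies $I(t_1,\dots,t_m;Z|E)=0$.

Choose $\Omega$ with $h(Z|E,\Omega)=0$. Then $(E,\Omega)$ determines $\tilde E$ and all $m$ differences $\tilde t_j-t_j$, which proves the assertion. In particular, a degree bound persists over any larger base over which $t$ is generic.

**Step 2: dilation.** Let $u\in\langle C,y,t\rangle$, with $t$ generic over $(C,y)$ and $y$ possibly empty. Primes denote a copy over $C$. Call $(y,t,u)$ *$m$-stable* if $u'-u$ has degree $<m$ in $t$ over $(C,y,y',t'-t)$.

*If $(y,t,u)$ is $m$-stable, then $u'-2^mu$ has degree $<m$ in $t$ over $(C,y,y',t'-2t)$.*

Take a new generic tuple $w=(w_0,\dots,w_m)$. For each linear form $\ell$ in $w$ used below, take a separate copy $(y_\ell,t_\ell,u(\ell))$ over $C$. Let $E$ consist of $C$, all $y_\ell$ and all $t_\ell-\ell$. Then $w$ is generic over $E$, and $u(\ell)\in\langle E,\ell\rangle$. We will enlarge $E$ while keeping $w$ generic. Put
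$$\bar w=(w_2,\dots,w_m),\qquad v(\alpha)=u(\alpha+w_2+\dots+w_m),$$
$$\mathcal L'=\sum_{j=2}^m\langle E,(w_i)_{i\ne j}\rangle,\qquad\mathcal L=\langle E,w_0,\bar w\rangle+\mathcal L'.$$

Let $\alpha,\beta$ be independent forms in $w_0,w_1$. Stability and Step 1, applied over $(E,\beta)$, give
$$v(\alpha+\beta)-v(\alpha)-v(\beta)\in\langle E,\beta,\bar w\rangle+\mathcal L'.$$
By symmetry, the left side is congruent modulo $\mathcal L'$ to some $\psi\in\langle E,\alpha,\bar w\rangle$. Thus $\psi$ has a decomposition in $\langle E,\beta,\bar w\rangle+\mathcal L'$.

Copy $\beta$ and this decomposition over $(E,\alpha,\bar w,\psi)$, and add the copy of $\beta$ to $E$. The tuple $w$ stays generic, and now $\psi\in\mathcal L$. So $v(\alpha+\beta)\equiv v(\alpha)+v(\beta)$ modulo $\mathcal L$.

The pairs $(w_1+w_0,w_1-w_0)$, $(w_1,w_0)$ and $(w_1-w_0,w_0)$ give $v(2w_1)\equiv2v(w_1)$. The space $\mathcal L$ is unchanged by permuting or scaling $w_1,\dots,w_m$. Doubling these one at a time gives
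$$u(2w_1+\dots+2w_m)-2^mu(w_1+\dots+w_m)\in\mathcal L.$$
This is the required witness, with base $(E,w_0)$.

**Step 3: bounded degree and stability.** For rational $\theta$, part (ii) follows from part (i), and a term $F_\theta$ can be discarded in proving (i). So assume that no $x$ equals $\theta$.

Put $p=(A,B)$ and $t_x=B+xA$. By hypothesis, $F_x$ is a sum of finitely many terms lying in spaces $\langle\pi_j(p)\rangle$, where the linear forms $\pi_j$ are not proportional to $t_x$. Choose $\zeta_j\in\mathbb R^2$ with $\pi_j(\zeta_j)=0$ and $t_x(\zeta_j)=1$. New generic variables $r_j$, with base $p-\sum r_j\zeta_j$, form a witness. So all $F_x$ have degree $<m+1$ for some $m\ge1$.

More generally, suppose they have degree $<m+1$ over a base $C$ over which $p$ is generic. We can enlarge $C$, keeping $p$ generic, so that every $(t_x,F_x)$ is $m$-stable. For each $x$ in turn, copy a witness $(E,r_0,\dots,r_m)$ with summands $u_0,\dots,u_m$ over $(C,t_x,F_x)$. Choose it with $t_x=\sum r_j$, and add $E,r_1,\dots,r_m,u_0$ to the base. These data have zero mutual information with $p$ given $C$.

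For a copy over the final base, $F_x'-F_x=\sum_{j\ge1}(u_j'-u_j)$, and $r_1,\dots,r_m$ are generic over $(E,r_0,r_0')$. This witnesses degree $<m$ over the old base and $t_x'-t_x$. By Step 1, the bound persists over the final base and $t_x'-t_x$.

Put $(X,Y)=(A,B+\theta A)$ for part (i), and $(X,Y)=(B,A)$ for part (ii). We prove the following by induction on $m$:

*If the hypotheses of the lemma hold over a base $C$, and all $F_x$ have degree $<m+1$, then $F\in\langle C,Y\rangle$.*

This implies both parts. By (7), we may first enlarge $C$ and assume stability.

**Step 4: the case $m=1$.** Take a new generic pair $w$. Consider all independent pairs of linear forms $(\alpha,\beta)$ in $w$, with coefficients in $\mathbb Q$ for (i) and in $\mathbb Q(\eta)$ for (ii). For each pair take a separate copy of $(A,B,(F_x))$ over $C$. Let $E$ consist of $C$ and all the differences $A'-\alpha$, $B'-\beta$. For this countable base, closure means the union of the closures over its finite parts.

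The copy of $F_x$ belonging to $(\alpha,\beta)$ lies in $\langle E,\ell\rangle$, where $\ell=\beta+x\alpha$. Consider any three copies at forms $\ell,\ell',\ell+\ell'$, with $\ell,\ell'$ independent. By 1-stability, the third minus the first two lies in $\langle E,\ell\rangle\cap\langle E,\ell'\rangle=\langle E\rangle$.

So, modulo $\langle E\rangle$, the copy is a function $M_x(\ell)$ of $\ell$ alone. Set $M_x(0)=0$. This function is additive on independent pairs, and hence on all pairs, by adding an auxiliary form. It is therefore $\mathbb Q$-linear.

The hypothesis now puts $\sum_x(x-\theta)M_x(\beta)$ in $\langle E,\alpha\rangle\cap\langle E,\beta\rangle$, so it vanishes modulo $\langle E\rangle$ for every $\beta$. With $M=\sum_xM_x$, the copy of $F$ is
$$M(\beta)+\sum_xxM_x(\alpha)\equiv M(\beta)+\theta M(\alpha).$$

In (i), this is $M(\beta+\theta\alpha)\in\langle E,\beta+\theta\alpha\rangle$.

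In (ii), subtracting $M(\beta+\eta\alpha)$ shows that $\theta M(\alpha)-M(\eta\alpha)$ lies in $\langle E,\alpha\rangle\cap\langle E,\beta+\eta\alpha\rangle=\langle E\rangle$. Hence $M(q(\eta)\alpha)\equiv q(\theta)M(\alpha)$ for every rational polynomial $q$. Some $q$ vanishes at exactly one of $\eta,\theta$, so $M\equiv0$.

In both cases, (7) gives $F\in\langle C,Y\rangle$.

**Step 5: the case $m\ge2$.** Take a copy over $C$. The family $F_x'-F_x$ satisfies the hypotheses over $(C,p'-p)$, and the family $F_x'-2^mF_x$ satisfies them over $(C,p'-2p)$. Both have degree $<m$, by stability and Steps 1 and 2. By induction,
$$F'-F\in\langle C,Y,Y',X'-X\rangle,\qquad F'-2^mF\in\langle C,Y,Y',X'-2X\rangle.$$

The first relation says that $(Y,X,F)$ is 1-stable. By Step 2, $F'-2F$ also lies in $\langle C,Y,Y',X'-2X\rangle$. Since $2^m\ne2$, so does $F$. Finally, $X$ is generic over this base, so (7) gives $F\in\langle C,Y\rangle$. ∎
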